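\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\title[Vologodsky integration on semistable curves]{Vologodsky integration and the monodromy operator on semistable curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\newcommand{\on}{\operatorname}
\newcommand{\Log}{\on{Log}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\spc}{\on{sp}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
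\newcommand{\oa}{\overline{a}}
\newcommand{\ob}{\overline{b}}
\newcommand{\ove}{\overline{e}}
\newcommand{\op}{\overline{p}}
\newcommand{\BCint}{{}^{\mathrm{BC}}\!\!\int}
\newcommand{\Vint}{{}^{\mathrm{V}}\!\!\int}
\newcommand{\cint}{{}^{\mathrm{c}}\!\!\int}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\begin{abstract}
Katz and Litt proved that Vologodsky's iterated integrals on a semistable curve are Berkovich--Coleman integrals along a canonical pro-unipotent path in the dual graph. We give a short proof, allowing punctures and log basepoints. Monodromy acts on unipotent connections by regluing them at the nodes. Regluing a Rees module shows that an arbitrary path satisfies Vologodsky's monodromy condition exactly when its combinatorial iterated integrals vanish. A dimension count then identifies Frobenius-invariant paths with paths in the graph. Neither Frobenius semisimplicity nor the weight--monodromy theorem for the fundamental group is needed, and the existence and uniqueness of Vologodsky's path come out of the argument.
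\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{$p$-adic integration}

On a $p$-adic curve with good reduction, Coleman \cite{Coleman} used Frobenius to fix the constants of integration on the different residue discs. Besser \cite{Besser} recast the resulting iterated integrals as parallel transport along the only Frobenius-invariant path between two points. If the reduction is semistable and its dual graph has cycles, there are many invariant paths, and two integration theories result. The theory of Coleman--de Shalit \cite{CdS} and Berkovich \cite{Berkovich} depends on a path in the graph. That of Vologodsky \cite{Vologodsky} selects one invariant path by means of the monodromy operator. For single integrals the two were compared by Katz--Rabinoff--Zureick-Brown \cite{KRZB} and Besser--Zerbes \cite{BZ}. The comparison for iterated integrals is the main theorem of Katz and Litt \cite{KL}, and our purpose is to give a simpler proof of it.

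\subsection{Berkovich--Coleman and Vologodsky integration}

Let $K$ be a finite extension of $\mathbb{Q}_p$ with valuation ring $V$, uniformizer $\pi$, and residue field $k=\mathbb{F}_q$. Let $X$ be a proper, geometrically connected log curve over the standard log point of $k$, possibly with punctures. As in \cite{KL}, its nodes are modeled on $xy=\pi$, and its components, nodes, branches, and punctures are taken to be defined over $k$. Let $\Gamma$ be the dual graph, with no edges for the punctures.

Fix basepoints $a,b$ lying over vertices $\oa,\ob$ of $\Gamma$. They may be $K$-points of a lift of $X$, or log basepoints at punctures or nodes. Write $\Pi(a,b)$ for the completed module of unipotent paths from $a$ to $b$. It has an augmentation $\epsilon$, a weight filtration $W$, Frobenius and monodromy operators $\varphi$ and $N$, and a specialization map $\spc$ to the corresponding module $\Pi(\Gamma;\oa,\ob)$ for the graph. A subscript $\ell$ means that an indeterminate $\ell=\Log(\pi)$ has been adjoined. We use the definitions of \cite{KL} for all of these and recall them below.

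\begin{proposition}[Proposition~\ref{p:frobenius}]\label{p:introfrobenius}
Each element of $\Pi(\Gamma;\oa,\ob)$ is the specialization of exactly one $\varphi$-invariant element of $\Pi(a,b)_\ell$.
\end{proposition}

Integration along this lift of $\op\in\Pi(\Gamma;\oa,\ob)$ is the \emph{Berkovich--Coleman integral} along $\op$. The \emph{Vologodsky integral} is integration along the element $p\in\Pi(a,b)_\ell$ satisfying
\begin{equation}\label{e:vologodsky}
\epsilon(p)=1,\qquad \varphi(p)=p,\qquad N^np\in W_{-n-1}\ \text{ for all }n\geq1.
\end{equation}
The \emph{combinatorial canonical path} $\op_{\oa\ob}\in\Pi(\Gamma;\oa,\ob)$ is the element of augmentation $1$ along which every iterated integral of positive length of tropical $1$-forms vanishes.

\begin{theorem}[Katz--Litt {\cite[Theorem~1.2.3]{KL}}]\label{t:main}
The conditions \eqref{e:vologodsky} have exactly one solution, namely the Frobenius-invariant lift of $\op_{\oa\ob}$. Hence, for all log $1$-forms $\omega_1,\dots,\omega_r$ on the generic fiber of a lift of $X$,
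\[\Vint_a^b\omega_1\dots\omega_r=\BCint_{\op_{\oa\ob},a}^b\omega_1\dots\omega_r.\]
\end{theorem}

\subsection{The monodromy operator}

Given Proposition~\ref{p:introfrobenius}, the theorem is immediate from the following criterion, in which Frobenius plays no part.

\begin{theorem}\label{t:criterion}
Let $p\in\Pi(a,b)$ be arbitrary and let $n\geq1$. Then $N^np\in W_{-n-1}$ if and only if
\[\cint_{\spc(p)}\eta_1\dots\eta_n=0\]
for all tropical $1$-forms $\eta_1,\dots,\eta_n$ on $\Gamma$.
\end{theorem}

Here is the idea. A connection $E$ on a nodal curve consists of connections on the components and gluing maps at the nodes. The operator $e^{cN}$ has the effect of multiplying each gluing map by $e^{c\rho}$, where $\rho$ is the residue there. If $E^\bullet$ is a filtration with trivial quotients, then the Rees module $\bigoplus_jE^ju^j$ can be reglued by $e^{u\rho}$. The result is a single unipotent connection of finite rank. It maps to each reglued $E$ by setting $u=c$, and to a local system on $\Gamma$ by taking leading terms. A path commutes with both maps, and this computes $N^np$ in terms of $\spc(p)$ (Proposition~\ref{p:formula}).

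Katz and Litt prove that formula for Frobenius-invariant $p$, and expect a Seifert--van Kampen theorem to extend it to all $p$ \cite[\S13.2]{KL}. They cut an invariant path into pieces on components and nodes and induct on its length. This requires Frobenius and monodromy to be developed for curves with annular ends and for log points. Their proof of Proposition~\ref{p:introfrobenius} uses the semisimplicity of Frobenius on the fundamental group \cite{BL}. To allow punctures they use the weight--monodromy theorem for the fundamental group, transferred from \cite{BL} by $p$-adic Hodge theory, and to conclude they use Vologodsky's uniqueness theorem.

The proof below needs none of these, and it assumes no result of \cite{KL}. Apart from the formalism of unipotent connections and isocrystals, it uses two classical facts about the cohomology of a curve (Theorem~\ref{t:classical}). Part~1 sets up the objects in the statement. The proof itself occupies Parts~2 and~3.

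\subsection{Acknowledgments}

Theorem~\ref{t:main}, Proposition~\ref{p:introfrobenius}, and the plan of computing $N^np$ by a combinatorial integral are due to Katz and Litt. Betts and Dogra \cite{BD} had earlier proved an $l$-adic counterpart of the theorem. Section~\ref{s:graphs} repeats the duality theorem of Cheng and Katz \cite{CK}. That monodromy is a product of Dehn twists is the Picard--Lefschetz principle; for fundamental groups see \cite{AMO} and, in the log de Rham setting, \cite[\S6]{CPS}. The family over a disc comes from Faltings \cite{Faltings}, and Lemma~\ref{l:fibers} follows the method of relative universal objects used in \cite{Hadian,AIK,Lazda,CPS,KL}. The count of eigenvalues in Section~\ref{s:frobenius} extends the weight argument of \cite{Besser}. The Rees construction is standard; its use in Proposition~\ref{p:formula} is the main new step.

\part{Graphs and curves}

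\section{Combinatorial iterated integrals}\label{s:graphs}

\subsection{Definitions}

Throughout, a product of paths is traversed from left to right. Let $\Pi(\Gamma;\oa,\ob)$ be the completion of $K[\pi_1(\Gamma;\oa,\ob)]$ with respect to the augmentation ideal $\sI$. Its elements are the natural maps $L_{\oa}\to L_{\ob}$ on unipotent $K$-local systems $L$ on $\Gamma$.

Write $\ove$ for the reverse of a directed edge $e$. A \emph{cochain} is a $K$-valued function $\eta$ on directed edges with $\eta(\ove)=-\eta(e)$. It is a \emph{tropical $1$-form} if its values on the edges leaving any one vertex sum to zero. The space $\Omega$ of tropical $1$-forms is identified with $H_1(\Gamma;K)$ by reading $\eta(e)$ as the coefficient of $e$. Put $h=\dim\Omega$.

\begin{definition}
To an edge path $\op=e_1\dots e_m$ attach the element $\exp(e_1)\cdots\exp(e_m)$ of the completed tensor algebra on the chain group $C_1(\Gamma;K)$. For cochains $\eta_1,\dots,\eta_n$, the \emph{combinatorial iterated integral} $\cint_{\op}\eta_1\dots\eta_n$ is the value of $\eta_1\otimes\dots\otimes\eta_n$ on the degree $n$ term of this element.
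\end{definition}

Since $\ove=-e$ as a chain, the element depends only on the homotopy class of $\op$. The construction is multiplicative, so its linear extension sends $\sI^n$ into degrees $\geq n$ and passes to the completion. Restricting to tropical $1$-forms gives a multiplicative map
\[C\colon\Pi(\Gamma;\oa,\ob)\to\prod_{n\geq0}(\Omega^\vee)^{\otimes n}.\]

\subsection{The canonical path}

\begin{lemma}[Cheng--Katz]\label{l:graph}
The map $C$ is bijective, and $\dim\sI^n/\sI^{n+1}=h^n$.
\end{lemma}

\begin{proof}
Multiplying by a path, we may assume $\oa=\ob$. On $\sI/\sI^2=H_1(\Gamma;K)$, the map to $\Omega^\vee$ is given by the standard inner product of chains. It is bijective because this product is positive definite on $H_1(\Gamma;\mathbb{Q})$. Therefore the composite
\[(\sI/\sI^2)^{\otimes n}\twoheadrightarrow\sI^n/\sI^{n+1}\to(\Omega^\vee)^{\otimes n}\]
is bijective, and so are both arrows. The lemma follows by completeness.
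\end{proof}

The combinatorial canonical path is $\op_{\oa\ob}=C^{-1}(1)$.

\section{Fundamental groups of log curves}

Integrals are taken on a smooth lift of $X$, whereas $\varphi$ and $N$ are most easily described on a nodal lift. This section recalls the two lifts and the identification of their path modules.

\subsection{The family over the disc}

Log curves have unobstructed deformations \cite{Kato}, so $X$ lifts to a proper log smooth formal curve $\cP$ over $V[[t]]$ with equation $xy=t$ at each node. Its generic fiber is a family $f\colon\cX\to D$ over the open unit disc. The fiber $\cX_\pi$ at $t=\pi$ is smooth. The fiber $Y=\cX_0$ is a nodal curve over $K$ with dual graph $\Gamma$.

A connection is \emph{unipotent} if it is an iterated extension of the trivial connection $\one$. Let $\sC$, $\sC_D$, and $\sC_s$ for $s\in\{0,\pi\}$ be the categories of unipotent integrable log connections on $\cX$, $D$, and $\cX_s$. Log poles are allowed along $t=0$ and along the punctures. We write $\cE\mapsto\cE_s$ for the restriction $\sC\to\sC_s$, and $R^if_*$ for relative log de Rham cohomology.

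The categories $\sC$, $\sC_0$, and $\sC_\pi$ are those of unipotent isocrystals on $X$ over $V$, where the log structure of $V$ is respectively trivial, given by $1\mapsto0$, and given by $1\mapsto\pi$ \cite{Shiho1,Shiho2}. In particular, they do not depend on the lift. The $q$-power Frobenius of $X$ induces exact $K$-linear tensor functors $\varphi^*$ on $\sC$ and $\sC_0$, compatible with restriction.

\begin{theorem}\label{t:classical}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Faltings}, \cite[\S2.1]{CIhidden})} The Gauss--Manin connections $R^if_*\one$ belong to $\sC_D$.
\item \textup{(\cite{Mokrane}, \cite{CI})} The eigenvalues of Frobenius on the Hyodo--Kato cohomology $H^1_{\dR}(Y)$ are $q$-Weil numbers of weights $0$, $1$, and $2$. Counted with multiplicity, exactly $h$ of them have weight $0$.
\end{enumerate}
\end{theorem}

Part (1) is Dwork's trick. In part (2), the three weights come from $H^1(\Gamma)$, from the normalized components of $X$, and from residues. Both statements pass from the unpunctured to the punctured curve by the residue sequence, which adds only trivial connections and the eigenvalue $q$.

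\subsection{Connections on the nodal fiber}

We write connections locally as $d-\omega$, and \emph{residue} always means the residue of $\omega$. Let $\widetilde{Y}$ be the normalization of $Y$. A directed edge $e$ determines a point $z_e\in\widetilde{Y}$ above the corresponding node, on the component where $e$ starts. A log connection $E$ on $Y$ is the same as a connection on $\widetilde{Y}$, with log poles at the punctures and the points $z_e$, together with isomorphisms
\begin{equation}\label{e:gluing}
g_e\colon E_{z_e}\to E_{z_{\ove}}\quad\text{such that}\quad g_{\ove}=g_e^{-1},\quad g_e\rho_e=-\rho_{\ove}\,g_e.
\end{equation}
Here $\rho_z$ is the residue at $z$, and $\rho_e=\rho_{z_e}$.

A unipotent local system $L$ on $\Gamma$ gives an object $\spc^*L$ of $\sC_0$. Its restriction to the component of a vertex $\overline{v}$ is $L_{\overline{v}}\otimes\one$, and $g_e$ is transport along $e$. Gluing by the same constant maps on the tubes of the nodes defines $\spc^*L$ in $\sC$ and $\sC_\pi$, compatibly with restriction.

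\subsection{Basepoints}

\begin{definition}\label{d:basepoint}
A \emph{basepoint} $a$ is one of the following:
\begin{enumerate}
\item a section of $f$ coming from a log section of $\cP$;
\item a puncture, with a local equation $x$;
\item a branch of a node $xy=t$, with its coordinate $x$.
\end{enumerate}
At $t=0$ it determines a point $z_a\in\widetilde{Y}$, whose component is $\oa$. Put $\rho_a=\rho_{z_a}$. If $a$ is a section meeting a puncture, let $m_a$ be the order of contact. Otherwise put $m_a=0$.
\end{definition}

A $K$-point of a lift of $X$, other than a puncture, reduces to a log section of $X$, which lifts to a basepoint of the first kind. The case $m_a>0$ accounts for points in the residue disc of a puncture.

On $\sC_0$, let $F_a$ be the fiber at $z_a$. On $\sC_\pi$, let $F_a$ be the fiber at $a(\pi)$ in case (1). In cases (2) and (3), let it be the space of horizontal sections on the residue disc or annulus that are polynomials in $\Log x$ with analytic coefficients.

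For $\cE\in\sC$, consider the horizontal sections of $a^*\cE$ that are polynomial in $\Log t$ in case (1), and those of $\cE$ on the residue bidisc that are polynomial in $\Log x$ and $\Log t$ in cases (2) and (3). Termwise integration shows that taking the constant term identifies this space with $F_a(\cE_0)$. The substitution $t\mapsto\pi$, $\Log t\mapsto\ell$ and the derivation $\partial/\partial\Log t$ therefore give a natural tensor isomorphism and a nilpotent endomorphism,
\[\tau_a\colon F_a(\cE_0)[\ell]\xrightarrow{\ \sim\ }F_a(\cE_\pi)[\ell],\qquad N_a\in\End F_a(\cE_0).\]
On objects pulled back from $D$, the map $\tau_a$ is independent of $a$.

\subsection{Paths, specialization, and weights}

Let $\Pi_s(a,b)$ be the space of $K$-linear natural transformations $F_a\to F_b$ on $\sC_s$. Write $p_E$ for the value of $p$ on $E$. Put $\epsilon(p)=p_{\one}$, and let $\sI\subset\Pi_s(a,a)$ be the kernel of $\epsilon$. We use the following standard properties of unipotent Tannakian categories (see \cite{Deligne}, \cite[\S2]{Hadian}, \cite[\S3]{AIK}).
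\begin{itemize}
\item The module $\Pi_s(a,b)$ is $\sI$-adically complete. It has elements of augmentation $1$, and they are invertible. Moreover $\sI/\sI^2$ is dual to $\Ext^1(\one,\one)=H^1_{\dR}(\cX_s)$.
\item The functor $F_a$ identifies $\sC_s$ with the category of finite-dimensional right $\Pi_s(a,a)$-modules killed by a power of $\sI$.
\item The subcategory killed by $\sI^{n+1}$ has a projective generator $U_n$, corresponding to $\Pi_s(a,a)/\sI^{n+1}$. Here $U_0=\one$, and $U_{n+1}$ is the universal extension of $U_n$ by $\Ext^1(U_n,\one)^\vee\otimes\one$. Thus $\Pi_s(a,b)/\sI^{n+1}$ is the space of $\End(U_n)$-linear maps $F_a(U_n)\to F_b(U_n)$.
\end{itemize}
Set $\Pi_s(a,b)_\ell=\varprojlim(\Pi_s(a,b)/\sI^n)[\ell]$. The \emph{specialization map} to $\Pi(\Gamma;\oa,\ob)$ is defined by $\spc(p)_L=p_{\spc^*L}$.

Let $\sJ\subset\Pi_s(a,a)$ be the ideal of elements that vanish on all objects without poles at the punctures. The \emph{weight filtration} of $W_0=\Pi_s(a,a)$ is
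\[W_{-1}=\sI,\qquad W_{-2}=\sI^2+\sJ,\qquad W_{-n}=\sum_{0<i<n}W_{-i}W_{i-n}\quad(n>2).\]
The module $\Pi_s(a,b)$ is filtered by the submodules $W_{-n}\cdot\Pi_s(a,b)$.

Log $1$-forms $\omega_1,\dots,\omega_r$ on $\cX_s$ define an object $E_{\omega_1\dots\omega_r}$ of $\sC_s$. It is free on $v_0,\dots,v_r$, with $\nabla v_{j-1}=-\omega_jv_j$ and $\nabla v_r=0$. For $s=\pi$, the integral $\int_{p,a}^b\omega_1\dots\omega_r$ is the matrix entry of $p$ from $v_0$ to $v_r$ on this object. At a log basepoint, $v_j$ stands for the horizontal section with constant term $v_j$. Forms on any other lift of $X$ over $V$ are treated in the same way.

\subsection{Comparison of the two fibers}

\begin{lemma}\label{l:fibers}\leavevmode
\begin{enumerate}
\item Every object of $\sC_s$ is a quotient of $\cE_s$ for some $\cE\in\sC$.
\item There is a unique isomorphism $\Pi_0(a,b)_\ell\to\Pi_\pi(a,b)_\ell$, $p\mapsto p'$, such that $p'_{\cE_\pi}\circ\tau_a=\tau_b\circ p_{\cE_0}$ for all $\cE\in\sC$. It respects products, $\epsilon$, $\spc$, and $W$.
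\end{enumerate}
\end{lemma}

\begin{proof}
The category $\sC_D$ is closed under kernels, cokernels, and extensions. By Theorem~\ref{t:classical}(1) and d\'evissage, it contains $R^if_*\cE$ for every $\cE\in\sC$. These sheaves are thus locally free, so their formation commutes with passage to fibers.

Put $\cU_0=\one$. Given $\cU_n\in\sC$, let $\cH=R^1f_*\cU_n^\vee$. As $D$ is a Stein curve, the Leray map
\[H^1_{\dR}(\cX,\cU_n^\vee\otimes f^*\cH^\vee)\to H^0_{\dR}(D,\cH\otimes\cH^\vee)\]
is onto. A preimage of the identity defines an extension $\cU_{n+1}$ of $\cU_n$ by $f^*\cH^\vee$. By induction $\cU_n$ restricts to $U_n$ on both fibers. This proves (1), and with it the uniqueness in (2).

The fibers of $\cA=R^0f_*(\cU_n^\vee\otimes\cU_n)$ are the algebras $\End(U_n)$, and the action $f^*\cA\otimes\cU_n\to\cU_n$ is a morphism in $\sC$. Hence $\tau_a$ and $\tau_b$ match the $\End(U_n)$-linear maps on the two fibers, which identifies the two modules $(\Pi_s(a,b)/\sI^{n+1})[\ell]$. Matching elements satisfy the formula in (2) on $\cU_n$, and so on $f^*\cV\otimes\cU_n$ for all $\cV\in\sC_D$. They then satisfy it on each $\cE$ whose two fibers are killed by $\sI^{n+1}$: for $\cV=R^0f_*(\cU_n^\vee\otimes\cE)$, the evaluation map $f^*\cV\otimes\cU_n\to\cE$ is onto on both fibers. The case $\cE=\cU_{n-1}$ lets us pass to the limit in $n$.

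The formula shows that products, $\epsilon$, and $\spc$ are preserved. So is $\sJ$, by (1) for the curve with its punctures forgotten, and therefore so is $W$.
\end{proof}

From now on $\Pi(a,b)$ means $\Pi_0(a,b)$, and we integrate along its elements by means of this isomorphism.

\part{Frobenius and monodromy}

\section{Frobenius action on paths}\label{s:frobenius}

\subsection{Definition of the Frobenius operator}

Near a basepoint, Frobenius lifts to the map raising the coordinates to the $q$th power. This map fixes the origin, which gives an isomorphism $F_a\circ\varphi^*\cong F_a$ on $\sC_0$. Define
\[(\varphi p)_E=p_{\varphi^*E},\qquad\varphi(\ell)=q\ell.\]
Under Lemma~\ref{l:fibers}, this is the operator of \cite[\S9.1]{KL}. It preserves products and $\epsilon$, and on $\sI/\sI^2$ it is the transpose of Frobenius on $H^1_{\dR}(Y)$. Since $\varphi^*$ fixes trivial isocrystals and constant maps between them, it fixes $\spc^*L$ together with its fibers. Hence $\spc\circ\varphi=\spc$ on $\Pi(a,b)$.

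\subsection{Frobenius-invariant paths}

\begin{proposition}\label{p:frobenius}
We have $\Pi(a,b)_\ell^\varphi=\Pi(a,b)^\varphi$, and $\spc$ maps this space bijectively to $\Pi(\Gamma;\oa,\ob)$.
\end{proposition}

\begin{proof}
It suffices to treat $M=\Pi(a,b)/\sI^{n+1}$ and $\overline{M}=\Pi(\Gamma;\oa,\ob)/\sI^{n+1}$ for each $n$. By Lemma~\ref{l:graph}, $\overline{M}$ has dimension $d=1+h+\dots+h^n$.

A horizontal section of $\spc^*L$ is constant on each component, so it comes from a section of $L$. Thus $\spc^*$ is injective on $\Ext^1(\one,\one)$. Dually, $\spc$ is onto on $\sI/\sI^2$. Being multiplicative, it maps $M$ onto $\overline{M}$.

The graded pieces of $M$ are $\varphi$-equivariant quotients of $(\sI/\sI^2)^{\otimes j}$ for $0\leq j\leq n$. By Theorem~\ref{t:classical}(2), the eigenvalues of $\varphi$ on $M$ have weight $\geq0$, and at most $d$ of them have weight $0$. So the generalized $1$-eigenspace $M_1$ has dimension at most $d$. As $\spc\circ(\varphi-1)=0$, the map $\spc$ kills the $\varphi$-stable complement of $M_1$. Hence $M_1\to\overline{M}$ is onto, and therefore bijective. The same identity now forces $\varphi=1$ on $M_1$, so $M^\varphi=M_1$.

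Finally, for $j>0$ all weights on $\ell^jM$ are positive, so $M[\ell]^\varphi=M^\varphi$.
\end{proof}

\begin{remark}
The count shows that $M_1$ is the whole weight $0$ part of $M$, so $\spc\otimes\spc$ is injective on the invariants of $M\otimes M$. Applying this to $\Delta p-p\otimes p$, where $\Delta$ is the coproduct, shows that the bijection matches group-like elements. This is the form of the proposition stated in \cite{KL}.
\end{remark}

\section{Monodromy action on paths}

\subsection{Monodromy as regluing}

The monodromy operator of \cite[\S10.1]{KL} is the derivative at $c=0$ of conjugation by the substitution $\Log t\mapsto\Log t+c$ at the two endpoints. That is,
\begin{equation}\label{e:N}
(Np)_{\cE_0}=N_b\circ p_{\cE_0}-p_{\cE_0}\circ N_a\qquad(\cE\in\sC).
\end{equation}
By Lemma~\ref{l:fibers}(1), at most one element $Np$ of $\Pi(a,b)$ satisfies this formula.

For $E\in\sC_0$ and $c\in K$, let $T_cE$ be the same connection on $\widetilde{Y}$ with each $g_e$ replaced by $g_e\exp(c\rho_e)$. The relations \eqref{e:gluing} still hold. The functor $T_c$ is exact and fixes $\one$, so it preserves unipotence. It does not change the fibers $F_a(E)$.

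\begin{lemma}\label{l:twist}
The operator $N$ exists, and for all $p\in\Pi(a,b)$, $E\in\sC_0$, and $c\in K$,
\[(e^{cN}p)_E=\exp(cm_b\rho_b)\circ p_{T_cE}\circ\exp(-cm_a\rho_a).\]
\end{lemma}

\begin{proof}
The right side is natural in $E$, so it defines an element $p(c)\in\Pi(a,b)$. Suppose that $E=\cE_0$ with $\cE\in\sC$. The residues of $\cE$ along the branches of $Y$ form a nilpotent endomorphism $R$ of $E$ on $\widetilde{Y}$. Explicitly, take a coordinate $x$ centered at a point $z\in\widetilde{Y}$ and write the connection of $\cE$ as
\[d-P\,\frac{dx}{x}-Q\,\frac{dt}{t}.\]
Then $R$ is the restriction of $Q$ to the branch, and $\rho_z=P(z)$. This expression gives three facts.
\begin{enumerate}
\item Integrability gives $x\,\partial_xR=[P,R]$ on the branch. So $R$ is horizontal, and $R(z)$ commutes with $\rho_z$.
\item At a node, $dx/x=dt/t-dy/y$. So $R(z_{\ove})\,g_e=g_e\,(R(z_e)+\rho_e)$.
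\item Taking constant terms in the $dt/t$ component of the equation for a horizontal section gives $N_a=R(z_a)+m_a\rho_a$. The last term arises because, when $m_a>0$, the pullback of $dx/x$ along $a$ has residue $m_a$.
\end{enumerate}
By (1) and (2), $\exp(cR)$ is an isomorphism $E\to T_cE$. Naturality of $p$ gives
\[p_{T_cE}=\exp(cR(z_b))\circ p_E\circ\exp(-cR(z_a)),\]
and by (3) we get $p(c)_E=\exp(cN_b)\circ p_E\circ\exp(-cN_a)$.

Every object is a quotient of such an $E$, so $p(c)$ is polynomial in $c$ on every object. Its linear coefficient satisfies \eqref{e:N}, so $N$ exists. Iterating \eqref{e:N} gives $e^{cN}p=p(c)$.
\end{proof}

\subsection{Powers of the monodromy operator}

Let $E\in\sC_0$ have a filtration by subobjects
\[E=E^0\supset E^1\supset\dots\supset E^{n+1}=0,\qquad E^j/E^{j+1}=G^j\otimes\one,\]
where the $G^j$ are vector spaces, possibly zero. We say that it has \emph{length} $n$. Every residue sends $E^{j-1}$ into $E^j$, so $\rho_e$ induces maps $\eta_j(e)\colon G^{j-1}\to G^j$. By \eqref{e:gluing}, $\eta_j$ is a cochain with values in $\Hom(G^{j-1},G^j)$. Composing these values, $\eta_1$ first, we regard $\cint_{\op}\eta_1\dots\eta_n$ as a map $G^0\to G^n$.

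\begin{definition}
The filtration is \emph{weighted} if no $E^j/E^{j+2}$ has a pole at a puncture. Equivalently, the residues at the punctures send $E^j$ into $E^{j+2}$.
\end{definition}

\begin{proposition}\label{p:formula}
Suppose that the filtration is weighted or that $m_a=m_b=0$. Then, for every $p\in\Pi(a,b)$, the map $(N^np)_E$ is the composite
\[F_a(E)\twoheadrightarrow G^0\xrightarrow{\ n!\,\cint_{\spc(p)}\eta_1\dots\eta_n\ }G^n\hookrightarrow F_b(E).\]
\end{proposition}

\begin{proof}
Let $u$ be an indeterminate, and form the connection
\[\widetilde{E}=\bigoplus_{j=0}^nE^ju^j\]
on $\widetilde{Y}$. Since residues raise the filtration, $u\rho_z$ acts on its fiber at $z$. Glue $\widetilde{E}$ at the nodes by the maps $g_e\exp(u\rho_e)$. The result lies in $\sC_0$, because its filtration by powers of $u$ has quotients $E^j$.

Let $L$ be the unipotent local system on $\Gamma$ with fiber $\bigoplus_jG^j$ at each vertex and transport $\exp(\sum_j\eta_j(e))$ along $e$. By the definition of the combinatorial integral, the component $G^0\to G^n$ of $\op_L$ is $\cint_{\op}\eta_1\dots\eta_n$. There are morphisms in $\sC_0$
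\[T_cE\xleftarrow{\ \on{ev}_c\ }\widetilde{E}\xrightarrow{\ \lambda\ }\spc^*L,\qquad\on{ev}_c(vu^j)=c^jv,\qquad\lambda(vu^j)=v\bmod E^{j+1}.\]
Indeed, both are horizontal on $\widetilde{Y}$, and they carry $u\rho_e$ to $c\rho_e$ and to $\sum_j\eta_j(e)$, respectively.

Take $v\in F_a(E)$, view it as $vu^0\in F_a(\widetilde{E})$, and put
\[w=\bigl(\exp(um_b\rho_b)\circ p_{\widetilde{E}}\circ\exp(-um_a\rho_a)\bigr)(v)\ \in\ \bigoplus_jF_b(E^j)u^j.\]
Naturality of $p$ for $\on{ev}_c$ and Lemma~\ref{l:twist} give $\on{ev}_c(w)=(e^{cN}p)_E(v)$ for all $c\in K$. Hence
\[w=\sum_j\frac{(N^jp)_E(v)}{j!}\,u^j.\]
By hypothesis $m_a\rho_a$ and $m_b\rho_b$ raise the filtration by two steps, so the two exponentials in the definition of $w$ become the identity under $\lambda$. Naturality of $p$ for $\lambda$ then gives $\lambda(w)=\spc(p)_L(\lambda(v))$. The components of this equation in $G^n=F_b(E^n)$ give the proposition.
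\end{proof}

\part{Integration}

\section{Vologodsky integration}

\subsection{The monodromy condition}

It remains to express the weight filtration in terms of connections.

\begin{lemma}\label{l:weights}
An element of $\Pi(a,b)$ lies in $W_{-n-1}$ if and only if it vanishes on every object with a weighted filtration of length $n$.
\end{lemma}

\begin{proof}
Multiplying by an invertible path, we may assume $a=b$. On an object with a weighted filtration, $\sI$ raises the filtration by one step and $\sJ$ by two. So $W_{-i}$ raises it by $i$ steps, which proves one direction.

For the other, let $E$ correspond to the module $W_0/W_{-n-1}$, and let $E^j$ correspond to $W_{-j}/W_{-n-1}$. The annihilator of $E$ is $W_{-n-1}$, so it is enough to show that this filtration is weighted. The quotient $E^j/E^{j+1}$ is killed by $\sI$ and is thus trivial. The quotient $E^j/E^{j+2}$ is killed by $\sJ$. For a puncture $z$, the residue $\rho_z$ is an element of $\Pi(z,z)$ that vanishes on objects without a pole at $z$. Its conjugate by an invertible element of $\Pi(a,z)$ therefore lies in $\sJ$, so $\rho_z=0$ on $E^j/E^{j+2}$.
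\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Suppose that the integrals vanish, and let $E$ have a weighted filtration of length $n$. On a component of $\widetilde{Y}$, the extension $E^{j-1}/E^{j+1}$ has a class in log de Rham cohomology with coefficients in $\Hom(G^{j-1},G^j)$. Its residues are $\eta_j(e)$ at the points $z_e$ and zero at the punctures. By the residue theorem, $\eta_j$ is a matrix of tropical $1$-forms. Proposition~\ref{p:formula} gives $(N^np)_E=0$, and Lemma~\ref{l:weights} gives $N^np\in W_{-n-1}$.

Conversely, suppose that $N^np\in W_{-n-1}$, and let $\eta_1,\dots,\eta_n\in\Omega$. On each component the numbers $\eta_j(e)$ sum to zero. By Riemann--Roch, there is a log $1$-form $\omega_j$ on $Y$ with residue $\eta_j(e)$ at each $z_e$ and no other poles. Filter $E=E_{\omega_1\dots\omega_n}$ by $E^j=\langle v_j,\dots,v_n\rangle$. This filtration is weighted, and its cochains are the given $\eta_j$. So $(N^np)_E=0$ by Lemma~\ref{l:weights}, and $\cint_{\spc(p)}\eta_1\dots\eta_n=0$ by Proposition~\ref{p:formula}.
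\end{proof}

\subsection{Comparison with Berkovich--Coleman integration}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:frobenius}, the $\varphi$-invariant elements $p$ of $\Pi(a,b)_\ell$ lie in $\Pi(a,b)$ and correspond bijectively to the elements $\spc(p)$ of $\Pi(\Gamma;\oa,\ob)$. By Theorem~\ref{t:criterion}, the other two conditions in \eqref{e:vologodsky} together say that $C(\spc(p))=1$. By Lemma~\ref{l:graph}, this holds exactly when $\spc(p)=\op_{\oa\ob}$. The two integrals in the theorem are therefore taken along the same path.
\end{proof}

\begin{example}
Consider a Tate curve whose dual graph is a cycle of $m$ edges, as at the end of \cite{KL}. Let $\overline{\gamma}$ be the loop at $\oa$, and let $\op$ run from $\oa$ to $\ob$ along $j$ edges in the same direction. All edges so directed have the same image $\theta$ in $\Omega^\vee$. Thus $C(\overline{\gamma})=\exp(m\theta)$ and $C(\op)=\exp(j\theta)$, and $\op_{\oa\ob}=\overline{\gamma}^{\,-j/m}\,\op$. For a single form, the theorem becomes the known formula
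\[\Vint_a^b\omega=\BCint_{\op,a}^b\omega-\frac{j}{m}\,\BCint_{\overline{\gamma},a}^a\omega.\]
\end{example}

\end{document}
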